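# The Sample Complexity of Gradient-Dominated Policy Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Policy-based reinforcement learning is the main application of gradient-dominated stochastic optimization. The known sample complexity of the plain policy gradient method in this setting is $\tilde O(\epsilon^{-3})$, and Hessians, variance reduction or natural gradients have been used to reach $\tilde O(\epsilon^{-2})$. We determine the minimax sample complexity up to logarithmic factors. For horizon $H$, policy smoothness $L$ and dominance constant $\tau$, it is $\tilde\Theta(\kappa^{3/2}\epsilon^{-2})$ episodes, where $\kappa=HL\tau^2$. The lower bound holds for every learner, and the upper bound uses no second-order information. We also prove that unmodified REINFORCE, with one episode per step, attains the optimal exponent $\epsilon^{-2}$ at every accuracy above the approximation error. The reason is that the curvature of the expected return is bounded, up to logarithms, by its optimality gap. For tabular softmax policies with a log barrier, this improves the sample complexity of REINFORCE from $\tilde O(\epsilon^{-6})$ to $\tilde O(\epsilon^{-2})$ with no dominance assumption.

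## 1 Introduction

We study the policy optimization problem
$$\max_{\theta\in\mathbb R^d}\ J(\theta):=\mathbb E_\theta[R(\omega)],\tag{1.1}$$
where $\omega$ is an episode of length $H$ generated by a policy $\pi_\theta$ in an unknown Markov decision process (MDP), and $R(\omega)\in[0,1]$ is its return. The objective is not concave. Global guarantees usually rest on the *weak gradient dominance* inequality
$$J^*-J(\theta)\le\tau\|\nabla J(\theta)\|+\epsilon_{\rm w},\tag{1.2}$$
where $J^*$ is the optimal value of the MDP and $\epsilon_{\rm w}$ reflects the approximation error of the policy class [1, 7, 26].

The usual analysis treats $J$ as an arbitrary smooth function satisfying (1.2). This gives $\tilde O(\epsilon^{-3})$ samples for the plain policy gradient method [26]. For arbitrary such functions, no method that only sees gradients of bounded variance can do better [14]. Second-order methods avoid this barrier. The stochastic cubic Newton method SCRN [15] and the homogenized method SHSODM of Tan et al. [21] need $O(\epsilon^{-5/2})$ samples, or $O(\epsilon^{-2})$ with variance reduction.

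These results do not determine the cost of (1.1). The lower bounds concern abstract oracles, whereas a learner knows its policy class, may run any policy, and may reuse episodes. The upper bounds leave open the right dependence on the horizon and on $\tau$. We therefore ask:

> *How many episodes does gradient-dominated policy optimization require, and is second-order information needed to attain that number?*

Write $\kappa=HL\tau^2$, where $L$ measures the smoothness of $\log\pi_\theta$. Our answer has three parts.

1. **The minimax rate is $\tilde\Theta(\kappa^{3/2}\epsilon^{-2})$ episodes.** A first-order method attains it with $\tilde O(\sqrt\kappa)$ rounds of data collection (Theorem 4.2). No learner can improve either count by more than logarithmic factors, even for Gaussian policies of logarithmic dimension (Theorem 5.1).

2. **REINFORCE is already optimal in $\epsilon$.** With a constant step size and one episode per step, its last iterate has gap at most $\epsilon_{\rm w}+\epsilon$ after $\tilde O(\kappa^2(1+\epsilon_{\rm w}/\epsilon)\epsilon^{-2})$ episodes (Theorem 4.1). It escapes the generic lower bound because the curvature of $J$ shrinks with the gap (Theorem 3.1).

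3. **The curvature bound improves other standard results.** Normalized ascent with exact gradients needs only polylogarithmically many iterations in $1/\epsilon$ (Corollary 3.1). In tabular MDPs with a full-support initial distribution, softmax REINFORCE with a log barrier needs $\tilde O(\epsilon^{-2})$ samples, with polynomial dependence on all other parameters (Corollary 4.1).

We impose (1.2) only on a superlevel set of $J$. Some restriction is necessary: if (1.2) holds on all of $\mathbb R^d$, as is commonly assumed, then every $\theta$ is already $\epsilon_{\rm w}$-optimal (Proposition 2.1).

**Table 1.** Transitions needed to reach gap $O(\epsilon+\epsilon_{\rm w})$ in a $\gamma$-discounted MDP, without logarithmic factors. Rows for earlier work suppress other parameters, and their assumptions differ in detail.

| Method | Transitions | Tools beyond plain gradients |
|---|---|---|
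| Policy gradient [26] | $\epsilon^{-3}$ | none |
| N-PG-IGT [9] | $\epsilon^{-5/2}$ | extrapolated momentum |
| SCRN [15], SHSODM [21] | $\epsilon^{-5/2}$ | Hessians |
| VR-SCRN [15], VR-SHSODM [21], HARPG [9] | $\epsilon^{-2}$ | Hessians, variance reduction |
| ANPG [18] | $(1-\gamma)^{-6}\epsilon^{-2}$ | natural gradient solver |
| **REINFORCE** | $(L\tau^2)^2(1-\gamma)^{-5}\epsilon^{-2}$ | none |
| **Algorithm 2** | $(L\tau^2)^{3/2}(1-\gamma)^{-9/2}\epsilon^{-2}$ | variance reduction |
| **Lower bound** | $(L\tau^2)^{3/2}(1-\gamma)^{-9/2}\epsilon^{-2}$ | any |

Section 2 states the assumptions and Section 3 the curvature bound. Section 4 analyzes the two algorithms, and Section 5 gives the lower bound. All proofs are in the Appendix.

### 1.1 Related Work

**Gradient-dominated optimization.** Masiha, Kiyavash and Thiran [14] prove sharp first-order oracle bounds under gradient dominance. They also show that a globally smooth function that is globally dominated with exponent below two is constant. Proposition 2.1 is a counterpart for bounded objectives and the weak inequality. Local oracle bounds of order $\epsilon^{-2/\alpha}$ for exponent $\alpha$ appear in [16]. We know of no earlier lower bound for gradient-dominated MDPs that captures $\tau$ or $H$.

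**Policy gradient methods.** Inequality (1.2) follows from Fisher non-degeneracy and a bound on the transferred approximation error [1, 7, 26]. For tabular softmax policies, Mei et al. [17] showed that the curvature decays near the optimum and deduced linear convergence of normalized ascent with exact gradients; see also [22]. Theorem 3.1 establishes such a decay for general parametrizations, with no dependence on the number of states or actions. Its starting point is the performance difference identity of Kakade and Langford [12]. The log barrier was analyzed in [1], and $\tilde O(\epsilon^{-6})$ bounds for its stochastic version are given in [26, 27].

**Variance reduction and hidden paths.** Algorithm 2 is assembled from known parts: the recursive estimator of [8, 19], its importance-weighted version [25], control of the weights by short steps [4, 28], and reuse of a batch within a trust region [20]. What is new is the sharp bound. Our hard instance borrows the idea of slow progress along a chain from [2], and that of a path with verifiable labels from [11].

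## 2 Preliminaries

An episode is $\omega=(s_0,a_0,\dots,s_{H-1},a_{H-1},s_H)$. State and action spaces are standard Borel, and random rewards are treated as part of the state. The policy has a positive density $\pi_\theta(a\mid s)$ that is twice continuously differentiable in $\theta$. The value $J^*$ is the supremum of $\mathbb E R$ over all policies. We write
$$\Delta(\theta)=J^*-J(\theta),\qquad S_\theta(\omega)=\sum_{t<H}\nabla\log\pi_\theta(a_t\mid s_t).$$

**Assumption 2.1 (Smooth policy).** For all $\theta$ and $s$, let $\Lambda_{\theta,s}(a)=\sup_{\|\theta'-\theta\|\le L^{-1/2}}\|\nabla^2\log\pi_{\theta'}(a\mid s)\|$. For $a\sim\pi_\theta(\cdot\mid s)$,
$$\mathbb E\,e^{\Lambda_{\theta,s}(a)/L}\le e,\qquad \mathbb E\|\nabla\log\pi_\theta(a\mid s)\|^4\le L^2 .$$

The customary bounds $\|\nabla\log\pi_\theta\|\le G$ and $\|\nabla^2\log\pi_\theta\|\le B$ imply this with $L=\max\{G^2,B\}$. The assumption also admits unbounded scores. It holds for Gaussian policies whose mean and log-variance have bounded first and second derivatives and whose variance is bounded below.

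Fix a starting point $\theta_0$ and an accuracy $\epsilon\in(0,1]$.

**Assumption 2.2 (Gradient dominance).** Inequality (1.2) holds, with $\epsilon_{\rm w}\in[0,1]$, at every $\theta$ such that $J(\theta)\ge J(\theta_0)-\epsilon$.

**Proposition 2.1.** *If $J$ is bounded and differentiable and (1.2) holds on all of $\mathbb R^d$, then $J^*-J(\theta)\le\epsilon_{\rm w}$ for every $\theta$.*

Under the global hypothesis, a guarantee of the form $\Delta\le\epsilon_{\rm w}+\epsilon$ is thus met by the starting point. Earlier analyses use (1.2) only at their iterates and keep their content when read that way. Assumption 2.2 does not have this defect. For example, the one-step problem with $\pi_\theta=N(\theta,1)$, $R=\mathbf 1\{a>0\}$ and $\theta_0=0$ satisfies it with $\epsilon_{\rm w}=0$ and an absolute constant $\tau$ for all $\epsilon\le1/4$.

**The learning protocol.** A learner knows the policy class and the problem parameters. In each *round* it chooses the policies for a batch of episodes and then observes those episodes. The policies need not belong to the class, and a batch may be a single episode.

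Throughout,
$$\beta=HL,\qquad \kappa=\beta\tau^2,\qquad \ell=\log(e^2/\epsilon).$$
We assume $\kappa\ge1$, enlarging $\tau$ if necessary. The letters $c$ and $C$ denote positive absolute constants that may change between occurrences.

## 3 Curvature Is Bounded by the Gap

The standard smoothness constant of $J$ is of order $\beta$ at every point. Near-optimal policies satisfy a much better bound.

**Theorem 3.1 (Self-bounded curvature).** *Under Assumption 2.1, $J$ is differentiable and $\nabla J(\theta)=\mathbb E_\theta[RS_\theta]$. For every $\epsilon\in(0,1]$, with $M=C\beta\ell^2$,*
$$|J(\theta+u)-J(\theta)-\langle\nabla J(\theta),u\rangle|\le M\,(\Delta(\theta)+\epsilon)\,\|u\|^2\qquad\text{whenever }\|u\|^2\le1/M .$$

The gap $\Delta(\theta)$ is the expectation of a *nonnegative* function of the episode that does not depend on $\theta$, namely the accumulated regret of the actions taken. Moving $\theta$ only reweights episodes, and a mild reweighting changes a nonnegative expectation roughly in proportion to its size. This function appears only in the analysis.

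**Corollary 3.1 (Exact gradients).** *Under Assumptions 2.1 and 2.2, the iteration $\theta\leftarrow\theta+\nabla J(\theta)/(8M\tau\|\nabla J(\theta)\|)$ reaches $\Delta\le2\epsilon_{\rm w}+\epsilon$ within $O(\kappa\ell^3)$ steps.*

For general functions satisfying (1.2), the corresponding bounds are $O(\epsilon^{-1})$ gradient steps [14] and $O(\epsilon^{-1/2})$ second-order steps [21].

## 4 Policy Gradient Methods under Gradient Dominance

### 4.1 REINFORCE

Algorithm 1 is the method of Williams [24], with no baseline, momentum, clipping or batching.

> **Algorithm 1 (REINFORCE).** Input: $\theta_0$, step size $\eta$, number of steps $T$.
>
> For $k=0,\dots,T-1$, draw one episode $\omega_k$ from $\pi_{\theta_k}$ and set $\theta_{k+1}=\theta_k+\eta R(\omega_k)S_{\theta_k}(\omega_k)$.
>
> Return $\theta_T$.

**Theorem 4.1 (Sample complexity of REINFORCE).** *Let Assumptions 2.1 and 2.2 hold and let $\delta\in(0,1)$. Choose*
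$$\eta=\frac{c\,\delta\epsilon^2}{\beta^2\tau^2(\epsilon+\epsilon_{\rm w})\ell^3},\qquad T=\Big\lceil\frac{20\tau^2}{\eta\epsilon}\Big\rceil=O\Big(\frac{\kappa^2\ell^3}{\delta\,\epsilon^2}\Big(1+\frac{\epsilon_{\rm w}}{\epsilon}\Big)\Big).$$
*Then $\Delta(\theta_T)\le\epsilon_{\rm w}+\epsilon$ with probability at least $1-\delta$.*

The bound is $\tilde O(\kappa^2\epsilon^{-2})$ for all $\epsilon\ge\epsilon_{\rm w}$. This is the whole range that matters for a guarantee of the form $O(\epsilon+\epsilon_{\rm w})$. That the iterates stay in the superlevel set is proved rather than assumed.

The same analysis applies where no dominance inequality is given. Consider a finite $\gamma$-discounted MDP with rewards in $[0,1]$, value $J_\gamma$, and an initial distribution that gives every state probability at least $\mu>0$. Use the softmax policy $\pi_\theta(a\mid s)\propto e^{\theta_{s,a}}$ and the barrier
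$$B(\theta)=-\sum_{s,a}\log\big(|\mathcal A|\,\pi_\theta(a\mid s)\big)\ge0 .$$

**Corollary 4.1 (Tabular softmax).** *Start at $\theta=0$ and run REINFORCE on the truncated return minus $\lambda B$, halving $\lambda$ between logarithmically many stages as specified in Appendix E. With probability at least $2/3$, the last iterate satisfies $J_\gamma^*-J_\gamma(\theta)\le\epsilon$. The number of transitions is*
$$\tilde O\big(|\mathcal A|^4\mu^{-4}(1-\gamma)^{-9}\epsilon^{-2}\big).$$

### 4.2 Policy Gradient with Variance Reduction

Episodes drawn from $\pi_{\bar\theta}$ remain informative within distance of order $\beta^{-1/2}$ of $\bar\theta$. In that region, $\nabla J(\theta)$ has the unbiased estimator
$$g(\theta;\omega)=R(\omega)\,S_\theta(\omega)\prod_{t<H}\frac{\pi_\theta(a_t\mid s_t)}{\pi_{\bar\theta}(a_t\mid s_t)} .$$
By (1.2), an ascent path of length $\tilde O(\tau)$ reaches the target. It crosses $\tilde O(\sqrt\kappa)$ such regions, and we collect one batch for each.

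> **Algorithm 2 (Variance-reduced policy gradient).** Input: $\theta_0$, rounds $K$, batch parameter $n$.
>
> Set $\bar\theta=\theta_0$ and $h=1/(32n\sqrt\beta)$. Repeat $K$ times:
> 1. Draw $\omega_1,\dots,\omega_{2n}$ from $\pi_{\bar\theta}$.
> 2. Set $\vartheta_0=\bar\theta$ and $v_0=\frac1n\sum_{i=n+1}^{2n}g(\bar\theta;\omega_i)$.
> 3. For $j=1,\dots,n$, set $\vartheta_j=\vartheta_{j-1}+h\,v_{j-1}/\|v_{j-1}\|$, with $0/0=0$, and $v_j=v_{j-1}+g(\vartheta_j;\omega_j)-g(\vartheta_{j-1};\omega_j)$.
> 4. Set $\bar\theta=\vartheta_n$.
>
> Return $\bar\theta$.

**Theorem 4.2 (Sample complexity with variance reduction).** *Let Assumptions 2.1 and 2.2 hold. Choose $K=\lceil32\sqrt\kappa\log(2/\epsilon)\rceil$ and $n=\lceil CK^2/\epsilon^2\rceil$. With probability at least $2/3$, Algorithm 2 returns $\bar\theta$ with $\Delta(\bar\theta)\le\epsilon_{\rm w}+\epsilon$. It uses $O(\kappa^{3/2}\ell^3\epsilon^{-2})$ episodes in $O(\sqrt\kappa\,\ell)$ rounds.*

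This bound does not depend on $\epsilon_{\rm w}$. It needs no Lipschitz Hessian and no separate assumption on the importance weights.

## 5 A Matching Lower Bound

**Theorem 5.1 (Lower bound for all learners).** *There is an absolute constant $\kappa_0$ with the following property. Fix $H$, $L$, $\tau$ with $\kappa\ge\kappa_0$, and $\epsilon\le1/100$. Consider the instances with Gaussian policies $\pi_\theta=N(\theta,\sigma^2I_d)$ that satisfy Assumptions 2.1 and 2.2 with $\epsilon_{\rm w}\le\epsilon$. Suppose that on each of them a learner uses at most $N$ episodes in at most $K$ rounds, and returns a policy of value at least $J^*-2\epsilon$ with probability at least $2/3$. Then*
$$N\ge\frac{c\,\kappa^{3/2}}{\epsilon^2\log^3\kappa},\qquad K\ge\frac{c\sqrt\kappa}{\log(\kappa+N\epsilon^2)} .$$

The returned policy need not be Gaussian. In the hard instance, the MDP averages the $H$ actions and pays one Bernoulli reward. The mean reward rises along a corridor of $D\approx\sqrt\kappa$ cells, by about $\epsilon/D$ per cell. The entrance to each cell is hidden, and the preceding cell points to it with a signal of size about $\epsilon/D$. Each entrance therefore costs about $D^2/\epsilon^2$ episodes.

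**Corollary 5.1 (Discounted MDPs).** *Let $\gamma\ge1/2$, $L\tau^2\ge\kappa_0(1-\gamma)$ and $\epsilon\le1/(800(1-\gamma))$. Consider discounted MDPs with rewards in $[0,1]$ for which Assumption 2.1 holds and $J_\gamma$ satisfies (1.2) on $\{J_\gamma\ge J_\gamma(\theta_0)-\epsilon\}$. The learner may restart from the initial distribution at any time. The minimax number of transitions needed to reach gap $\epsilon_{\rm w}+\epsilon$ with probability $2/3$ is*
$$\tilde\Theta\big((L\tau^2)^{3/2}(1-\gamma)^{-9/2}\epsilon^{-2}\big).$$
*If $\epsilon_{\rm w}\le\epsilon$, REINFORCE needs $\tilde O((L\tau^2)^2(1-\gamma)^{-5}\epsilon^{-2})$ transitions.*

## 6 Conclusion

Gradient-dominated policy optimization has sample complexity $\tilde\Theta(\kappa^{3/2}\epsilon^{-2})$, and first-order information suffices to attain it. At accuracies above the approximation error, refinements of REINFORCE can save at most a factor $\tilde O(\sqrt\kappa)$ in the worst case.

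We do not know whether the factors $\kappa^2$ and $1+\epsilon_{\rm w}/\epsilon$ are necessary for REINFORCE. Our lower bound concerns the class defined by (1.2), and the smaller class defined by compatible function approximation may admit a better dependence on the horizon. Finally, $L$ bounds both the score and the Hessian of $\log\pi_\theta$, and the sharp dependence on the two separately remains open.

## Appendix A. Technical Results for Sections 2 and 3

**Proof of Proposition 2.1.** Fix $\theta$ and $a>0$, and let $b=\sup J-\inf J$. The function $\theta'\mapsto J(\theta')+a\|\theta'-\theta\|^2$ has a minimizer $\theta_a$. It satisfies $J(\theta_a)\le J(\theta)$ and $a\|\theta_a-\theta\|^2\le b$, so $\|\nabla J(\theta_a)\|=2a\|\theta_a-\theta\|\le2\sqrt{ab}$. Hence $J^*-J(\theta)\le J^*-J(\theta_a)\le\epsilon_{\rm w}+2\tau\sqrt{ab}$. Let $a\to0$. ∎

We use the following standard fact [23, §2.7]. If $\mathbb Ee^{|X|/a}\le3$, then
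$$\|X\|_q\le Caq\quad(q\ge1),\qquad \mathbb Ee^{\lambda(X-\mathbb EX)}\le e^{C\lambda^2a^2}\quad(|\lambda|\le c/a).\tag{A.1}$$

Fix $\theta$. Write $S=S_\theta$ and $w_u=\prod_t\pi_{\theta+u}(a_t\mid s_t)/\pi_\theta(a_t\mid s_t)$. Expectations and $L^q$ norms are taken under $\pi_\theta$, so that $\mathbb E[w_uX]=\mathbb E_{\theta+u}X$.

**Lemma A.1.** *Under Assumption 2.1:*

1. $\mathbb E\exp\big(|\langle S,v\rangle|/(2\sqrt\beta)\big)\le3$ *for every unit vector $v$.*
2. $\|w_u-1-\langle S,u\rangle\|_q\le Cq^2\beta\|u\|^2$ *for $q\ge2$ and $\|u\|\le1/(8q\sqrt\beta)$.*
3. $\mathbb E\|S\|^2\le\beta$ *and* $\mathbb E\|S\|^4\le C\beta^2$.
4. $\mathbb E\|w_uS_{\theta+u}-w_{u'}S_{\theta+u'}\|^2\le C\beta^2\|u-u'\|^2$ *for $\|u\|,\|u'\|\le1/(32\sqrt\beta)$.*

*Proof.* Let $Y=\beta^{-1}\sum_t\Lambda_{\theta,s_t}(a_t)$. This is an average of the variables $\Lambda_{\theta,s_t}(a_t)/L$, so $\mathbb Ee^Y\le e$ by convexity. For a unit vector $v$, put $X_v=\langle S,v\rangle/\sqrt\beta$. If $u=rv/\sqrt\beta$ with $0\le r\le1$, Taylor's theorem gives
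$$|\log w_u-rX_v|\le r^2Y/2.\tag{A.2}$$

(1) Take $r=1$. By Cauchy–Schwarz, $\mathbb Ee^{X_v/2}\le(\mathbb Ew_u)^{1/2}(\mathbb Ee^{Y/2})^{1/2}\le e^{1/4}$. Add the same bound for $-v$.

(2) Let $W_v=|X_v|+Y$. By (1) and Cauchy–Schwarz, $\mathbb Ee^{W_v/4}\le3$. By (A.2), $|\log w_u|\le rW_v$ and
$$|w_u-1-rX_v|\le r^2\big(W_v+W_v^2e^{rW_v}\big).$$
For $r\le1/(8q)$ we have $\|W_v^2e^{rW_v}\|_q\le\|W_v\|_{4q}^2\|e^{rW_v}\|_{2q}\le Cq^2$.

(3) Since $\mathbb Ew_u=1$, letting $u\to0$ in (2) gives $\mathbb ES=0$. Applied to one-step episodes from a fixed state, this shows that the summands of $S$ are martingale differences. Orthogonality gives the first bound. Burkholder's inequality in Hilbert space [10] gives
$$\mathbb E\|S\|^4\le C\,\mathbb E\Big(\sum_t\|\nabla\log\pi_\theta(a_t\mid s_t)\|^2\Big)^2\le C\beta^2 .$$

(4) The derivative of $u\mapsto w_uS_{\theta+u}$ in a unit direction $v$ is
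$$w_u\Big(S_{\theta+u}\langle S_{\theta+u},v\rangle+\sum_t\nabla^2\log\pi_{\theta+u}(a_t\mid s_t)v\Big).$$
Because $\|S_{\theta+u}-S\|\le\sqrt\beta\,Y$, its norm is at most
$$w_u\big[(\|S\|+\sqrt\beta\,Y)\sqrt\beta\,W_v+\beta Y\big].$$
On the given ball $\|w_u\|_8\le3$. Hölder's inequality with exponents $8,4,8$ bounds the $L^2$ norm of this expression by $C\beta$. Integrate along the segment from $u$ to $u'$ and use Minkowski's inequality. ∎

**Proof of Theorem 3.1.** We have $J(\theta+u)=\mathbb E[Rw_u]$. Lemma A.1(2) with $q=2$ therefore shows that $\nabla J(\theta)=\mathbb E[RS]$ and
$$|J(\theta+u)-J(\theta)-\langle\nabla J(\theta),u\rangle|\le C\beta\|u\|^2\qquad\text{for }\|u\|\le1/(16\sqrt\beta).\tag{A.3}$$

Let $h_t=(s_0,a_0,\dots,s_t)$. Define the optimal values by $V_H=R$ and
$$Q_t(h_t,a)=\mathbb E[V_{t+1}(h_{t+1})\mid h_t,a_t=a],\qquad V_t(h_t)=\sup_aQ_t(h_t,a).$$
They take values in $[0,1]$, are universally measurable, and satisfy $\mathbb EV_0=J^*$ [5]. Put
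$$Z_t=V_t(h_t)-Q_t(h_t,a_t)\ge0,\qquad Z=\sum_{t<H}Z_t .$$
The function $Z$ does not depend on $\theta$. Telescoping gives
$$\mathbb E_{\theta'}Z=\Delta(\theta')\ \text{ for all }\theta',\qquad \mathbb E\Big[\sum_{t'\ge t}Z_{t'}\Bigm|h_t,a_t\Big]=V_t(h_t)-\mathbb E[R\mid h_t,a_t]\le1 .$$
Since $Z^2\le2\sum_tZ_t\sum_{t'\ge t}Z_{t'}$, it follows that $\mathbb EZ^2\le2\Delta(\theta)$.

Take $q=\ell\ge2$ and $q'=q/(q-1)\in(1,2]$. Then $\mathbb EZ^{q'}\le\mathbb E(Z+Z^2)\le3\Delta(\theta)$, so
$$\|Z\|_{q'}\le3(\Delta(\theta)+\epsilon)^{1-1/\ell}\le3e\,(\Delta(\theta)+\epsilon).$$
We also have $\Delta(\theta+u)=\mathbb E[Zw_u]$, and hence $\nabla\Delta(\theta)=\mathbb E[ZS]$. The Taylor remainder of $J$ thus equals $-\mathbb E[Z(w_u-1-\langle S,u\rangle)]$. Hölder's inequality and Lemma A.1(2) bound it as claimed. ∎

**Proof of Corollary 3.1.** Let $h=1/(8M\tau)$, so that $h^2\le1/M$. Suppose that $\theta$ lies in the superlevel set and $\Delta=\Delta(\theta)>2\epsilon_{\rm w}+\epsilon$. Then $\|\nabla J(\theta)\|\ge\Delta/(2\tau)$. By Theorem 3.1, the next gap is at most
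$$\Delta-\frac{h\Delta}{2\tau}+2M\Delta h^2=\Big(1-\frac1{32M\tau^2}\Big)\Delta .$$
In particular, the next point also lies in the superlevel set. Since $\Delta(\theta_0)\le1$, the claim follows. ∎

## Appendix B. Proof of the Sample Complexity of Algorithm 1

We prove a general statement, which is used again in Appendix E.

**Proposition B.1.** *Let $\Psi:\mathbb R^d\to[0,\infty)$ be differentiable with $\Psi(\theta_0)\le1$. Let $\epsilon\in(0,1]$, $\epsilon_{\rm w}\in[0,1]$, $b=\epsilon+\epsilon_{\rm w}$ and $M\ge\sigma^2\ge\tau^{-2}$. Consider $\theta_{k+1}=\theta_k-\eta g_k$, and suppose that:*

- *(a) $\Psi(\theta+u)\le\Psi(\theta)+\langle\nabla\Psi(\theta),u\rangle+M(\Psi(\theta)+\epsilon)\|u\|^2$ whenever $\|u\|^2\le1/M$.*
- *(b) $\Psi(\theta)\le\tau\|\nabla\Psi(\theta)\|+\epsilon_{\rm w}$ whenever $\Psi(\theta)\le\Psi(\theta_0)+\epsilon$.*
- *(c) Conditionally on the past, $\mathbb Eg_k=\nabla\Psi(\theta_k)$, $\mathbb E\|g_k\|^2\le\sigma^2$, and $\mathbb Ee^{|\langle g_k,v\rangle|/\sigma}\le3$ for unit vectors $v$.*

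*Let $\eta=c_0\delta\epsilon^2/(M\sigma^2\tau^2b\ell)$ for a small enough absolute constant $c_0$, and let $T=\lceil20\tau^2/(\eta\epsilon)\rceil$. Then $\Psi(\theta_T)\le\epsilon_{\rm w}+\epsilon$ with probability at least $1-\delta$.*

*Proof.* Write $x_k=\Psi(\theta_k)-\epsilon_{\rm w}$, $\nabla_k=\nabla\Psi(\theta_k)$ and $T_0=10\tau^2/\eta\ge10$. Then $2T_0/\epsilon\le T\le3T_0/\epsilon$. We show that $x_k$ stays below the deterministic envelope
$$\bar x_k=\epsilon/2+\max\big\{\epsilon/2,\ \min\{1,T_0/k\}\big\},\qquad \bar x_0=1+\epsilon/2 .$$
This suffices because $\bar x_T=\epsilon$.

*Second-order terms.* Let $\zeta_k=M(\bar x_k+b)\eta^2\|g_k\|^2$. Summing the harmonic series gives $\sum_{k<T}(\bar x_k+b)\le CT_0b\ell/\epsilon$. Hence $\mathbb E\sum_{k<T}\zeta_k\le Cc_0\delta\epsilon$. By Markov's inequality, with probability at least $1-\delta/2$,
$$\sum_{k<T}\zeta_k\le\epsilon/4.\tag{B.1}$$

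*First-order terms.* Conditionally on the past, $\langle\nabla_k,g_k\rangle$ has mean $\|\nabla_k\|^2$ and satisfies (A.1) with $a=\sigma\|\nabla_k\|\le\sigma^2$. For a small absolute constant $c_1$, it follows that
$$\mathbb E\Big[\exp\Big(\frac{c_1}{\sigma^2}\big(\tfrac12\|\nabla_k\|^2-\langle\nabla_k,g_k\rangle\big)\Big)\Bigm|\text{past}\Big]\le1 .$$
Put $N_0=\epsilon/(\sigma^2\eta)=M\tau^2b\ell/(c_0\delta\epsilon)$. By Markov's inequality and a union bound,
$$\eta\sum_{k=i}^{j-1}\langle\nabla_k,g_k\rangle\ge\frac\eta2\sum_{k=i}^{j-1}\|\nabla_k\|^2-\frac\epsilon4\qquad\text{for all }i<j\le T,\tag{B.2}$$
except with probability at most $T^2e^{-c_1N_0/4}$. We have $T\le30N_0^2/\epsilon^2$ and $N_0\ge\ell/(c_0\delta)$. For small $c_0$, this probability is therefore at most $900N_0^4e^{4\ell-c_1N_0/4}\le1/N_0\le\delta/2$.

*Induction.* Assume (B.1) and (B.2). Since $M\eta^2\|g_k\|^2\le\zeta_k/\epsilon\le1$, condition (a) applies to every step. We claim that $x_n\le\min\{x_0+\epsilon/2,\bar x_n\}$ for all $n\le T$. This holds for $n=0$.

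Suppose it holds at all indices below $n$. At those indices, the quadratic term in (a) is at most $\zeta_k$, and (b) gives $\|\nabla_k\|\ge(x_k)_+/\tau$. Hence
$$x_j\le x_i-\frac5{T_0}\sum_{k=i}^{j-1}(x_k)_+^2+\frac\epsilon2\qquad\text{for all }i\le j\le n.\tag{B.3}$$
In particular $x_n\le x_0+\epsilon/2$. This also proves $x_n\le\bar x_n$ when $n\le T_0$.

Now let $n>T_0$, and consider a level $y\in[\epsilon/2,1)$. If $x_i\le2y$ and $x_k>y$ for all $i\le k\le j$, where $j\le n$, then (B.3) gives $j-i<2T_0/(5y)$. So the passage from level $2y$ to level $y$ takes at most $2T_0/(5y)+1\le T_0/(2y)$ steps.

Take $y=\max\{\epsilon/2,T_0/n\}$, and apply this bound to the levels $\dots,4y,2y,y$ that lie below one. The passage times sum to at most $T_0/y\le n$. Thus $x_i\le y$ for some $i\le n$, and (B.3) gives $x_n\le y+\epsilon/2=\bar x_n$. ∎

**Proof of Theorem 4.1.** Apply Proposition B.1 with $\Psi=\Delta$, $g_k=-R(\omega_k)S_{\theta_k}(\omega_k)$, $\sigma=2\sqrt\beta$ and $M=C\beta\ell^2$. Condition (a) is Theorem 3.1 and (b) is Assumption 2.2. Condition (c) follows from the gradient formula in Theorem 3.1 and Lemma A.1(1) and (3). ∎

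## Appendix C. Proof of the Sample Complexity of Algorithm 2

Condition on the start of a round. All its iterates lie within $nh=1/(32\sqrt\beta)$ of $\bar\theta$. The points $\vartheta_{j-1}$ and $\vartheta_j$ are independent of $\omega_j$, so $e_j=v_j-\nabla J(\vartheta_j)$ is a martingale. By Lemma A.1(3) and (4),
$$\mathbb E\|e_j\|^2\le\beta/n+Cn\beta^2h^2\le C\beta/n .$$

We have $\langle\nabla J(\vartheta_j),v_j/\|v_j\|\rangle\ge\|\nabla J(\vartheta_j)\|-2\|e_j\|$, also when $v_j=0$. Thus (A.3) gives
$$J(\vartheta_{j+1})\ge J(\vartheta_j)+h\|\nabla J(\vartheta_j)\|-\zeta_j,\qquad \zeta_j=2h\|e_j\|+C\beta h^2.\tag{C.1}$$
The sum of the $\zeta_j$ over all $nK$ steps has expectation at most $CK/\sqrt n$. By the choice of $n$ and Markov's inequality, it is at most $\epsilon/2$ with probability at least $2/3$.

On that event, (C.1) shows that every iterate has value at least $J(\theta_0)-\epsilon/2$. So Assumption 2.2 applies throughout, and each step changes $x=\Delta-\epsilon_{\rm w}$ to at most $(1-h/\tau)x+\zeta_j$. Here $h\le\tau$ and $nKh/\tau=K/(32\sqrt\kappa)\ge\log(2/\epsilon)$. The final value of $x$ is therefore at most $\epsilon/2+\epsilon/2$. This proves Theorem 4.2. ∎

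## Appendix D. Proof of the Lower Bound

### D.1 The corridor

Let $m\ge C\log\kappa$ be an integer and $d=2m+1$. Let $D$ be the largest even integer not exceeding $\sqrt\kappa/(3\cdot10^5d)$, and assume for now that $D\ge24$.

Write points of $\mathbb R^d$ as $z=(t,y^0,y^1)$ with $y^0,y^1\in\mathbb R^m$, and set $y^{(k)}=y^{k\bmod2}$. Let $v_0=0$, and let $v_1,\dots,v_D$ lie on the sphere of radius $4$ in $\mathbb R^m$. With $I_k=[k,k+1)$ for $k<D$ and $I_D=[D,\infty)$, define the cells
$$\Omega_k=\{z:\ t\in I_k,\ \|y^{(k)}-v_k\|\le1,\ \|y^{(k+1)}\|\le6\},\qquad \Omega=\bigcup_{k=0}^D\Omega_k .$$
With $\phi(t)=(1-2|t|)_+$, put
$$f(z)=\mathbf 1_\Omega(z)\Big[4D+\min\{t,D+2\}-\frac1{40}\sum_{k=1}^D\phi(t-k)\,\|y^{(k)}-v_k\|\Big].\tag{D.1}$$
On $\Omega$ both blocks have norm at most $6$, and at most one summand is nonzero. The subtracted term thus lies in $[0,1/4]$, and its slope in $t$ is at most $1/2$ in absolute value. Also $f\ge0$ and $\max f=5D+2$.

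**Lemma D.1.** *For every $z$ with $t\le D+1$ there is a unit vector $u$ such that*
$$f(z'+hu)\ge f(z')+\frac h{200}\mathbf 1_\Omega(z')\qquad\text{whenever }\|z'-z\|\le\tfrac1{20},\ 0<h\le\tfrac1{100}.$$

*Proof.* Since $f\ge0$, only $z'\in\Omega$ needs an argument. The segment from $z'$ to $z'+hu$ stays within $0.06$ of $z$.

*Case 1: some $k\in\{1,\dots,D\}$ has $|t-k|\le1/4$ and $\|y^{(k)}-v_k\|\ge1/2$.* Let $u$ be supported on the block $y^{(k)}$ and point in the direction $v_k-y^{(k)}$. Here $z'\in\Omega_{k-1}\cup\Omega_k$ and $\phi(t'-k)\ge0.4$.

Along the segment, the distance from this block to $v_k$ decreases at rate at least $0.44/0.56>1/2$. If the block has a value $y''$ with $\|y''\|\ge5$, then
$$\langle v_k-y^{(k)},y''\rangle\le(4.06-\|y''\|)\|y''\|<0,$$
so its norm decreases as well. Hence the segment stays in the cell of $z'$. Along it, $f$ increases at rate at least $\frac1{40}\cdot0.4\cdot\frac12=\frac1{200}$.

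*Case 2: there is no such $k$.* Let $u$ be the direction of increasing $t$. If the segment crosses an integer $k\in\{1,\dots,D\}$, then $|t-k|\le1/4$, and so $\|y^{(k)}-v_k\|<1/2$. The corresponding block of $z'$ is then within distance $1$ of $v_k$, and the other block has norm at most $6$. So the segment stays in $\Omega$, and $f$ increases along it at rate at least $1/2$. ∎

Let $\nu=1/(120\sqrt d)$ and $F(z)=\mathbb Ef(z+\nu\xi)$, where $\xi\sim N(0,I_d)$. Gaussian concentration gives $\mathbb P(\nu\|\xi\|\ge1/40)\le e^{-2d}$. Since $m\ge C\log\kappa$, we have
$$\varepsilon_0:=6D(40+\nu^{-1})e^{-d}\le10^{-4}.$$

**Lemma D.2.** *If $F(z)\ge3D$, then $5D+2-F(z)\le3+1500D\,\|\nabla F(z)\|$.*

*Proof.* Suppose first that $t\le D+1$. Since $F(z)\ge3D$, we have $\mathbb P(z+\nu\xi\in\Omega)\ge1/2$. Let $\varphi$ be the density of $z+\nu\xi$. Let $\chi$ be a $40$-Lipschitz cutoff with values in $[0,1]$, equal to $1$ within distance $1/40$ of $z$ and to $0$ beyond distance $1/20$. With $u$ from Lemma D.1,
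$$F(z+hu)-F(z)=\int[f(z'+hu)-f(z')]\,\big(\varphi\chi+\varphi(1-\chi)\big)(z')\,dz' .$$
The part with $\varphi\chi$ is at least $h(1/2-e^{-2d})/200$. In the other part, a change of variables moves the shift onto $\varphi(1-\chi)$. By Cauchy–Schwarz, its absolute value is at most
$$6Dh\,\big\|\partial_u[\varphi(1-\chi)]\big\|_{L^1}\le6Dh\,(40e^{-2d}+\nu^{-1}e^{-d})\le h\varepsilon_0 .$$
Thus $\|\nabla F(z)\|\ge1/500$. As $5D+2-F(z)\le3D$, the claim follows.

Suppose next that $t>D+1$. On $\{t'\ge D+1/2\}$, $f$ agrees with $a(t')\mathbf 1_{\mathcal K}(y')$, where $\mathcal K$ is the convex cross-section of $\Omega_D$ and $a$ takes values in $[5D,5D+2]$. By the same tail bound, $F$ agrees at $z$, up to $\varepsilon_0$ in value and in gradient, with $\bar a(t)P(y)$. Here $\bar a\in[5D,5D+2]$ and $P$ are the Gaussian smoothings of $a$ and $\mathbf 1_{\mathcal K}$.

The function $P$ is log-concave, being a convolution of log-concave functions [6, §3.5]. At the center $y^*$ of $\mathcal K$, $P(y^*)\ge1-e^{-2d}$. The hypothesis gives $P(y)\ge1/2$, which forces $\|y-y^*\|\le7$. Concavity of $\log P$ yields
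$$7\|\nabla P(y)\|\ge P(y)\log\big(P(y^*)/P(y)\big),$$
and hence $1-P(y)\le14\|\nabla P(y)\|+e^{-2d}$. Since $\|\nabla F(z)\|\ge5D\|\nabla P(y)\|-\varepsilon_0$, we get
$$5D+2-F(z)\le2+5D(1-P(y))+\varepsilon_0\le3+14\|\nabla F(z)\|.\qquad∎$$

### D.2 The MDP

Let $\pi_\theta=N(\theta,\sigma^2I_d)$ with $\sigma^2=2d/L$. Assumption 2.1 holds, because $\|\nabla^2\log\pi_\theta\|=\sigma^{-2}\le L$ and $\mathbb E\|\nabla\log\pi_\theta\|^4=(d^2+2d)\sigma^{-4}\le L^2$. Set
$$\varrho=\frac{\sigma}{\nu\sqrt H}\le\frac{170d}{\sqrt\beta},\qquad \lambda=\frac{8\epsilon}D .$$

The state records the time and the sum of the actions so far. Call $z=(H\varrho)^{-1}\sum_{i<H}a_i$ the *query* of the episode. The final transition draws
$$R\sim\mathrm{Bernoulli}\big(1/4+\lambda f(z)\big),$$
whose mean lies in $[1/4,3/4]$. Nothing else depends on $v=(v_1,\dots,v_D)$. We have
$$J(\theta)=1/4+\lambda F(\theta/\varrho),\qquad J^*=1/4+\lambda(5D+2).$$

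Take $\theta_0=\varrho\cdot(1/2,0,0)$, so that $F(\theta_0/\varrho)\ge4D-1$. If $J(\theta)\ge J(\theta_0)-\epsilon$, then $F(\theta/\varrho)\ge4D-1-D/8\ge3D$. Since $1500D\varrho\le\tau$, Lemma D.2 gives Assumption 2.2 with $\epsilon_{\rm w}=3\lambda\le\epsilon$.

Let $\mathcal E$ be the event that the returned policy puts its query in $\bigcup_{j\ge D/2}\Omega_j$ with probability at least $1/2$. Outside this union $f\le4.5D$, and $\lambda D/2=4\epsilon$. A policy of value at least $J^*-2\epsilon$ therefore satisfies $\mathcal E$.

### D.3 Proof of Theorem 5.1

Draw $v_1,\dots,v_D$ independently and uniformly from the sphere. Let $\mathbb P$ be the joint law of $v$ and the interaction, so that $\mathbb P(\mathcal E)\ge2/3$. We use two facts.

- A fixed query lies in $\bigcup_{j\ge k}\Omega_j$ with probability at most $p=e^{-m/3}$ over $v_k,\dots,v_D$, for any $k\ge1$. Indeed, its $t$-coordinate selects one cell $j$. Membership then confines $v_j/4$ to a cap $\{x:\langle x,x_0\rangle\ge\sqrt{15}/4\}$ with $\|x_0\|=1$, which has measure at most $e^{-15m/32}$ [3, Lemma 2.2].
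- Bernoulli laws with means $a,a'\in[1/4,3/4]$ have divergence at most $6(a-a')^2$. By the chain rule [13, Ch. 15], the divergence between two interactions is the expected sum of these terms under the first.

**Episodes.** Take $m=\lceil C\log\kappa\rceil$. For $\kappa\ge\kappa_0$ we have $D\ge24$ and $p\le1/(36D^3)$. Let $n_0=\lfloor1/(500\lambda^2)\rfloor\ge cD^2/\epsilon^2$. We show that $N\ge Dn_0/4$, and may assume $N\le Dn_0$. Let $N_j$ be the number of queries in $\Omega_j$.

Fix $k\in\{1,\dots,D/2\}$. Obtain $f_k$ from (D.1) by deleting the cells $\Omega_j$ with $j\ge k$ and the $k$-th summand. Then $f_k$ depends only on $v_1,\dots,v_{k-1}$. The difference $|f-f_k|$ is at most $1$ on $\Omega_{k-1}$, at most $6D$ on later cells, and zero elsewhere.

Let $\mathbb P_k$ be the joint law when $f_k$ replaces $f$. Under $\mathbb P_k$, the interaction is independent of $v_k,\dots,v_D$. Hence $\mathbb P_k(\mathcal E)\le2p$ by Markov's inequality.

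Stop both experiments after the $n_0$-th query in $\Omega_{k-1}$. The divergence of the stopped law under $\mathbb P_k$ from the stopped law under $\mathbb P$ is at most
$$6\lambda^2(n_0+36D^2Np)\le12\lambda^2n_0\le0.024 .$$
The event $\mathcal E\cap\{N_{k-1}<n_0\}$ is determined by $v$ and the stopped interaction. Pinsker's inequality gives
$$\mathbb P(\mathcal E\cap\{N_{k-1}<n_0\})\le2p+\sqrt{0.012}\le1/6 .$$
Thus $\mathbb P(N_{k-1}\ge n_0)\ge1/2$. The cells are disjoint, so summing over $k$ gives
$$N\ge\frac{Dn_0}4\ge\frac{cD^3}{\epsilon^2}\ge\frac{c\,\kappa^{3/2}}{\epsilon^2\log^3\kappa}.$$

**Rounds.** Now take $m=\lceil C\log(\kappa+N\epsilon^2)\rceil$. If $D<24$, the claim reduces to $K\ge1$, which follows from the first part. Otherwise, suppose $K<D/2$.

Consider the environment that uses $f(z)\mathbf 1\{t<j\}$ in round $j$. This function depends only on $v_1,\dots,v_j$. By induction, the queries of round $j$ are independent of $v_j,\dots,v_D$, and the output is independent of $v_{K+1},\dots,v_D$. So $\mathcal E$ has probability at most $2p$ in this environment.

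Each query falls where the two environments differ with probability at most $p$. The divergence from the true interaction is thus at most $216\lambda^2D^2Np\le C\epsilon^2Np$, which is below $1/100$ by the choice of $m$. Pinsker's inequality then contradicts $\mathbb P(\mathcal E)\ge2/3$. Hence $K\ge D/2$. ∎

## Appendix E. Proofs for Discounted MDPs

Write $\bar J=(1-\gamma)J_\gamma$. Truncate episodes at length $H$, with return $R=(1-\gamma)\sum_{t<H}\gamma^tr_t$ and objective $J$. By Lemma A.1(3), $\|\nabla\mathbb E_\theta r_t\|\le\sqrt{(t+1)L}$. Summing over $t\ge H$ gives
$$0\le\bar J-J\le\gamma^H,\qquad 0\le\bar J^*-J^*\le\gamma^H,\qquad \|\nabla\bar J-\nabla J\|\le\gamma^H\sqrt{L\big(H+(1-\gamma)^{-1}\big)}.\tag{E.1}$$

**Proof of Corollary 5.1.** For the upper bounds, let $e_0=(1-\gamma)\epsilon/10$. Choose $H=\tilde O((1-\gamma)^{-1})$, with $H\ge(1-\gamma)^{-1}$, so that the value errors in (E.1) are at most $e_0$ and the gradient error is at most $e_0/\tau$. Then $J$ satisfies Assumption 2.2 with accuracy $5e_0$ and approximation error $\min\{1,(1-\gamma)\epsilon_{\rm w}+2e_0\}$. Theorems 4.1 and 4.2 return a point with $\bar J^*-\bar J\le(1-\gamma)\epsilon_{\rm w}+8e_0$. Multiplying their episode counts by $H$ gives the stated bounds.

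For the lower bound, use the MDP of Appendix D with $H=\lceil(1-\gamma)^{-1}\rceil$. Let its final bit select an absorbing state with reward $0$ or $1$ per step. Then $J_\gamma$ equals the episodic objective multiplied by $\gamma^H/(1-\gamma)$, and $\gamma^H\ge1/8$. Each observation that depends on $v$ costs $H$ transitions. Apply Theorem 5.1 with accuracy $(1-\gamma)\epsilon/\gamma^H\le1/100$. ∎

**Proof of Corollary 4.1.** Softmax policies satisfy Assumption 2.1 with $L=2$. Put
$$\bar\epsilon=(1-\gamma)\epsilon,\qquad \chi=\frac1{(1-\gamma)\mu}\ge|\mathcal S|,\qquad \Gamma=C\chi|\mathcal A|\log\frac{e\chi|\mathcal A|}{\bar\epsilon}.$$
There are $I=\lceil\log_2(4/\bar\epsilon)\rceil$ stages. Stage $i$ uses $\epsilon_i=2^{-i}$, $\lambda_i=\epsilon_i/\Gamma$ and $\Psi_i=\Delta+\lambda_iB$. Choose $H=\tilde O((1-\gamma)^{-1})$ so that all errors in (E.1) are at most $\lambda_I/4$.

*Small gradients imply small values.* This step follows the argument of [1]. Let $d_\theta\ge1/\chi$ be the normalized state occupancy and $A^\theta$ the advantage function, so that $|A^\theta|\le(1-\gamma)^{-1}\le\chi$. Writing $\lambda=\lambda_i$,
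$$\partial_{s,a}(\bar J-\lambda B)=\lambda-\pi_\theta(a\mid s)\big(\lambda|\mathcal A|-d_\theta(s)A^\theta(s,a)\big).$$
If $\|\nabla\Psi_i(\theta)\|\le\lambda/4$, each of these derivatives is at most $\lambda/2$. That is,
$$\pi_\theta(a\mid s)\big(\lambda|\mathcal A|-d_\theta(s)A^\theta(s,a)\big)\ge\lambda/2 .$$
It follows that $A^\theta(s,a)\le\chi|\mathcal A|\lambda$ and $\pi_\theta(a\mid s)\ge\lambda/(4\chi)$. The performance difference identity gives $\bar J^*-\bar J(\theta)\le\max_{s,a}A^\theta(s,a)$. Therefore
$$\Psi_i(\theta)\le\lambda+\chi|\mathcal A|\lambda+\lambda|\mathcal S||\mathcal A|\log(4\chi/\lambda)\le\lambda\Gamma=\epsilon_i.\tag{E.2}$$

*One stage.* Suppose stage $i$ starts at a point with $\Psi_i\le\min\{1,4\epsilon_i\}$. This holds for $i=1$ because $B(0)=0$. We apply Proposition B.1 to $\Psi_i$, with $g_k=-RS_{\theta_k}+\lambda_i\nabla B(\theta_k)$ and with both $\epsilon$ and $\epsilon_{\rm w}$ equal to $\epsilon_i$.

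- Condition (a) holds with $M=\tilde O(H)$, by Theorem 3.1 and $\lambda_i\|\nabla^2B\|\le\lambda_i|\mathcal A|\le\epsilon_i$.
- Condition (b) holds with $\tau=20\Gamma$. By (E.2), each point with $\Psi_i\le5\epsilon_i$ has either $\Psi_i\le\epsilon_i$ or $\|\nabla\Psi_i\|>\epsilon_i/(4\Gamma)$.
- Condition (c) holds with $\sigma=8\sqrt\beta$, by Lemma A.1 and $\lambda_i\|\nabla B\|\le2\lambda_i|\mathcal S||\mathcal A|\le2$.

Use the step size and length prescribed there, with $\delta=1/(3I)$. After $\tilde O(H^2\Gamma^4\epsilon_i^{-2})$ episodes we have $\Psi_{i+1}\le\Psi_i\le2\epsilon_i=4\epsilon_{i+1}$, except with probability $\delta$. This is the starting condition for the next stage.

With probability at least $2/3$, the last stage ends with $\bar J^*-\bar J\le2\epsilon_I+\lambda_I\le\bar\epsilon$. The total number of transitions is
$$\tilde O(H^3\Gamma^4\bar\epsilon^{-2})=\tilde O\big(|\mathcal A|^4\mu^{-4}(1-\gamma)^{-9}\epsilon^{-2}\big).\qquad∎$$
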